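\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\e}{\mathrm e}
\newcommand{\imag}{\mathrm i}
\newcommand{\diff}{\mathrm d}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\ACH}{\mathrm{ACH}}
\newcommand{\Jop}{{\mathbf J}}
\newcommand{\Kop}{{\mathbf K}}
\newcommand{\Lop}{{\mathbf L}}
\newcommand{\Pop}{{\mathbf P}}
\newcommand{\Top}{{\mathbf T}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title[Fourier uniqueness for the Klein-Gordon equation]
{Short proofs of Fourier uniqueness for the Klein-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
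Hedenmalm determined when a lattice-cross is a local Fourier uniqueness set, in a space-like quarter-plane, for the real Hardy space of the hyperbola. He also determined when it is a uniqueness set for one branch of the hyperbola. The known proofs rely on the ergodic theory of Gauss-type maps. We prove both theorems without quoting any result from ergodic theory. The quarter-plane theorem, together with the theorem of Hedenmalm and Montes-Rodr\'\i guez on which it rests, follows from one rational function, the triangle inequality in $\R^3$, and the divergence of the harmonic series. The same function gives a short proof of the later extension of the quarter-plane theorem to all absolutely continuous measures.
\end{abstract}

\maketitle

\section{Introduction}

\noindent{\bf Heisenberg uniqueness pairs.}
Given a finite complex Borel measure $\mu$ on $\R^2$, we write
\[
\widehat\mu(\xi):=\int_{\R^2}\e^{\pi\imag(x_1\xi_1+x_2\xi_2)}\diff\mu(x),
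\qquad \xi\in\R^2 .
\]
If $\Gamma$ is a smooth curve, possibly with several components, $\AC(\Gamma)$ stands for those $\mu$ which are carried by $\Gamma$ and absolutely continuous with respect to its arc length. The following terms come from \cite{HM1} and \cite{H}.

\begin{defn}
The pair $(\Gamma,\Lambda)$, where $\Lambda\subset\R^2$, has \emph{defect} $d$ if the measures $\mu\in\AC(\Gamma)$ with $\widehat\mu|_\Lambda=0$ form a space of dimension $d$. When $d=0$, it is a \emph{Heisenberg uniqueness pair}. For $\Lambda\subset\Omega\subset\R^2$, we call $\Lambda$ an \emph{$\Omega$-local Fourier uniqueness set} for a given space of measures if $\widehat\mu|_\Lambda=0$ implies $\widehat\mu|_\Omega=0$ for all $\mu$ in that space.
\end{defn}

\head{The Klein-Gordon equation.}
Throughout, $m,\alpha,\beta$ are positive reals, and
\[
\Gamma_m:=\Big\{x\in\R^2:\,x_1x_2=-\frac{m^2}{4\pi^2}\Big\},\qquad
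\Lambda_{\alpha,\beta}:=(\alpha\Z\times\{0\})\cup(\{0\}\times\beta\Z).
\]
For $\mu\in\AC(\Gamma_m)$, the function $u=\widehat\mu$ solves the Klein-Gordon equation $\partial_{\xi_1}\partial_{\xi_2}u=\frac14m^2u$. The coordinate $t=\alpha x_1$ on the hyperbola identifies $\mu$ with a \emph{density} $f\in L^1(\R)$, and then
\begin{equation}
\widehat\mu(\alpha y_1,\beta y_2)=\int_\R\e^{\pi\imag(y_1t-by_2/t)}f(t)\,\diff t,
\qquad\text{where}\quad b:=\frac{\alpha\beta m^2}{4\pi^2}.
\label{eq-density}
\end{equation}
The subject starts with the following result from \cite{HM1}.

\begin{thm}[Hedenmalm, Montes-Rodr\'\i guez]
The condition $\alpha\beta m^2\le4\pi^2$ is necessary and sufficient for $(\Gamma_m,\Lambda_{\alpha,\beta})$ to be a Heisenberg uniqueness pair.
\label{thm-cross}
\end{thm}

The two principal results of Hedenmalm's paper \cite{H} are variants of this theorem, one for space-like quarter-planes and one for a single branch of the hyperbola. They appear below as Theorems \ref{thm-quarter} and \ref{thm-branch}. We prove both in full, and we prove Theorem \ref{thm-cross} on the way. Only the proofs are new.

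\head{Earlier proofs.}
In \cite{H}, the quarter-plane theorem is reduced to Theorem \ref{thm-cross}. For $b=1$, the proof of the latter in \cite{HM1} uses Schweiger's ergodicity theorem for continued fractions with even partial quotients, and the ergodic theorem for an infinite invariant measure. A separate argument covers $b<1$. Radchenko and Ramos \cite{RR} found a short route through the Poincar\'e-Wirtinger inequality, but it requires a square integrable density, which the theorems here do not assume.

The one-branch theorem is obtained in \cite{H} from the ergodicity of the Gauss map and an existence theorem for invariant densities of expanding maps. Finer results in the non-uniqueness range, based on the spectral theory of transfer operators, are in \cite{CHM} and \cite{W}.

\head{The present approach.}
We keep three ideas from \cite{HM1} and \cite{H}: periodization, the study of equality in an $L^1$ estimate, and the splitting of a real Hardy function into two parts. The simplification comes from the function
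\[
w(t)=\frac1{t-p}-\frac1{t-q},\qquad q-p=2,\quad pq=-b,
\]
which satisfies the periodized equations for every $b>0$. For $b>1$ its poles are not real, so it is integrable and uniqueness fails. This is the point separation example of \cite{HM1} in another form. For $b\le1$ the poles are real, and we compare an arbitrary integrable solution $f$ with $w$ by applying the triangle inequality to the \emph{vector} $(f,w)$. This makes $f/w$ periodic in two ways, which the pole at $p$ allows only if $f=0$. The cases $b<1$ and $b=1$ are handled together.

For $b=1$, the function $w$ is a multiple of the invariant density used in \cite{HM1} and attributed there to Schweiger. The vector inequality is a form of the familiar Jensen argument for fixed points of Markov operators. Two periodicity conditions also arise in the critical case of \cite{RR}, where they are treated by the geometry of discrete groups. For one branch, we use direct versions of Knopp's density point argument \cite{Kn} and of the Lasota-Yorke estimate \cite{LY}; a smooth cut-off reduces the latter to the product rule.

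\section{Uniqueness in space-like quarter-planes}

\noindent{\bf The real Hardy space of the hyperbola.}
The Hilbert transform on $\Gamma_m$ introduced in \cite{H} acts on densities as the ordinary Hilbert transform. Accordingly, the space $\ACH(\Gamma_m)$ of \cite{H} consists of those $\mu\in\AC(\Gamma_m)$ for which the density and its Hilbert transform are both integrable with mean zero.

\head{The quarter-plane theorem.}
The closed space-like quarter-planes are $[0,+\infty[^2$ and $]-\infty,0]^2$. The next result is \cite[Theorem 3.9]{H}.

\begin{thm}[Hedenmalm]
Let $\mathrm Q$ be a closed space-like quarter-plane. The condition $\alpha\beta m^2\le4\pi^2$ is necessary and sufficient for $\Lambda_{\alpha,\beta}\cap\mathrm Q$ to be a $\mathrm Q$-local Fourier uniqueness set for $\ACH(\Gamma_m)$.
\label{thm-quarter}
\end{thm}

Whether the Hardy space assumption can be dropped was left open in \cite{H}. It was settled in the two long papers \cite{HM2} and \cite{HM3}, with the help of totally positive matrices and Hurwitz zeta functions.

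\begin{thm}[Hedenmalm, Montes-Rodr\'\i guez]
Theorem \ref{thm-quarter} remains true with $\AC(\Gamma_m)$ in place of $\ACH(\Gamma_m)$.
\label{thm-AC}
\end{thm}

Theorems \ref{thm-cross} and \ref{thm-quarter} are proved in Section \ref{sec-proofs}. A short proof of Theorem \ref{thm-AC} is added in Section \ref{sec-AC}; nothing else depends on it.

\section{Uniqueness for one branch of the hyperbola}

\noindent{\bf The one-branch theorem.}
Let $\Gamma_m^+$ be the part of $\Gamma_m$ where $x_1>0$. The next result is \cite[Theorem 4.1]{H}. It is proved in Section \ref{sec-branch}.

\begin{thm}[Hedenmalm]
The condition $\alpha\beta m^2<16\pi^2$ is necessary and sufficient for $(\Gamma_m^+,\Lambda_{\alpha,\beta})$ to be a Heisenberg uniqueness pair. If $\alpha\beta m^2=16\pi^2$, the defect is $1$.
\label{thm-branch}
\end{thm}

\section{Background on Hardy spaces}

\noindent{\bf Standard facts.}
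Let $H^1_+$ and $H^\infty_+$ be the Hardy spaces of the upper half-plane, viewed as spaces of functions on $\R$, and let $H^1_-$ and $H^\infty_-$ be their complex conjugates. Put $\langle f,\psi\rangle:=\int_\R f\psi\,\diff t$ and $e_y(t):=\e^{\pi\imag yt}$. We use the following textbook facts (see \cite{G}).

\begin{itemize}
\item[(H1)] A function $f\in L^1(\R)$ lies in $H^1_+$ if and only if it annihilates $H^\infty_+$. It suffices that $f$ annihilate all $e_y$ with $y\ge0$, or all the functions $t\mapsto1/(t-z)$ with $\im z<0$.
\item[(H2)] The integrable functions with integrable Hilbert transform form the direct sum $H^1_+\oplus H^1_-$, and all of them have mean zero.
\item[(H3)] The space $H^\infty_+$ is weak-star closed in $L^\infty(\R)$, and a function in it that vanishes a.e.\ on an interval vanishes identically.
\end{itemize}

By (H2), the densities of the measures in $\ACH(\Gamma_m)$ are precisely the elements of $H^1_+\oplus H^1_-$. Fact (H3) is needed only in Section \ref{sec-AC}.

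\section{Reformulations and proofs for the whole hyperbola}
\label{sec-proofs}

\noindent{\bf Periodization.}
Put
\[
S(t):=-\frac bt,\qquad \Jop f(t):=\frac b{t^2}\,f(S(t)).
\]
Then $\Jop$ is an isometric involution of $L^1(\R)$, and $\langle f,\psi\circ S\rangle=\langle\Jop f,\psi\rangle$ for bounded $\psi$. By \eqref{eq-density},
\begin{equation}
\widehat\mu(\alpha n,0)=\langle f,e_n\rangle,\qquad
\widehat\mu(0,\beta n)=\langle f,e_n\circ S\rangle=\langle\Jop f,e_n\rangle .
\label{eq-values}
\end{equation}
Up to indexing and a constant factor, these are the Fourier coefficients of the $2$-periodizations of $f$ and $\Jop f$. So $\widehat\mu$ vanishes on $\Lambda_{\alpha,\beta}$ exactly when
\begin{equation}
\sum_{j\in\Z}f(t+2j)=\sum_{j\in\Z}\Jop f(t+2j)=0\qquad\text{for a.e. }t.
\label{eq-per}
\end{equation}

\head{A rational solution.}
Let $p:=-1-\sqrt{1-b}$ and $q:=1-\sqrt{1-b}$, where for $b>1$ the root is chosen so that $p,q$ lie in the upper half-plane. Then $q=p+2$ and $pq=-b$. Define
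\[
w(t):=\frac1{t-p}-\frac1{t-q}=\frac2{(t-p)(q-t)} .
\]
The series $\sum_jw(t+2j)$ telescopes to $0$. Since $S(t)=pq/t$, we have
\[
(S(t)-p)(q-S(t))=-\frac b{t^2}(t-p)(q-t),\qquad\text{that is,}\qquad\Jop w=-w.
\]
Hence \emph{$w$ satisfies \eqref{eq-per} for every $b>0$}.

If $b>1$, then $w$ is a nonzero element of $H^1_-$. If $b\le1$, then $p<0<q$, and $w$ is positive on $I:=\,]p,q[$ and negative on $I^*:=\R\setminus[p,q]$. The relation $\Jop w=-w$ then shows that $S$ interchanges $I\setminus\{0\}$ and $I^*$. The intervals $I+2j$, $j\ne0$, tile $I^*$, and \eqref{eq-per} for $w$ gives
\begin{equation}
|w(t)|=\sum_{j\ne0}|w(t+2j)|,\qquad t\in I.
\label{eq-w}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-cross}]
For $b>1$, the function $w$ is a nonzero integrable solution of \eqref{eq-per}. Now let $b\le1$, and let $f\in L^1(\R)$ solve \eqref{eq-per}. We show that $f=0$.

\smallskip
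\emph{Step 1: $f/w$ and $\Jop f/w$ are $2$-periodic.}
Put
\[
G_f:=\sqrt{|f|^2+w^2}-|w| .
\]
Then $0\le G_f\le|f|$ and $\Jop G_f=G_{\Jop f}$. The vector $F:=(f,w)\in\C\times\R$ satisfies $F(t)=-\sum_{j\ne0}F(t+2j)$ a.e. Apply the triangle inequality for the Euclidean norm and subtract \eqref{eq-w}. This gives
\begin{equation}
G_f(t)\le\sum_{j\ne0}G_f(t+2j)\qquad\text{for a.e. }t\in I.
\label{eq-tri}
\end{equation}
Equality forces the vectors $F(t+2j)$, $j\in\Z$, to be parallel, so that $f/w$ takes the same value at all the points $t+2j$. The same holds with $\Jop f$ in place of $f$. Integrating both inequalities over $I$, we get
\[
\int_IG_f\le\int_{I^*}G_f=\int_IG_{\Jop f}\le\int_{I^*}G_{\Jop f}=\int_IG_f<+\infty .
\]
So equality holds a.e.\ in \eqref{eq-tri}, both for $f$ and for $\Jop f$.

\smallskip
\emph{Step 2: $f=0$.}
The function $h:=(|f|+|\Jop f|)/|w|$ is $2$-periodic by Step 1, and $h\circ S=h$ because $\Jop w=-w$. We pass to the variable
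\[
v:=\frac{t-q}{t-p},\qquad\text{for which}\quad|w|\,\diff t=\frac{\diff v}{|v|},
\]
and put $a:=-p/q\ge1$. In this variable, $S$ reads $v\mapsto-1/(av)$, and $t\mapsto t-2$ reads $v\mapsto2-1/v$. Thus $h$, as a function of $v$, is invariant under the composition $A(v):=av+2$, and
\[
\int_\R h(v)\,\frac{\diff v}{|v|}=2\|f\|_1<+\infty .
\]
The iterates of $A$ have the form $A^n(v)=a^n(v+c_n)$ with $0<c_n\le2n$. Let $D$ be the open interval between a point and its image under $A$. As $A$ is increasing, the intervals $A^n(D)$ are disjoint, and so
\[
+\infty>\sum_{n\ge1}\int_{A^n(D)}h(v)\,\frac{\diff v}{|v|}
=\int_Dh(v)\sum_{n\ge1}\frac1{|v+c_n|}\,\diff v .
\]
The last series diverges for every $v$, so $h=0$ a.e.\ on $D$. Such intervals $D$ cover the line except for at most one fixed point of $A$. Hence $h=0$ a.e., and $f=0$.
\end{proof}

\head{Space-like quarter-planes.}
Complex conjugation of $\mu$ interchanges the two quarter-planes, so we may take $\mathrm Q=[0,+\infty[^2$. For $y_1,y_2\ge0$, the exponential in \eqref{eq-density} belongs to $H^\infty_+$. By (H1), therefore, \emph{$\widehat\mu$ vanishes on $\mathrm Q$ if and only if $f\in H^1_+$}.

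\begin{proof}[Proof of Theorem \ref{thm-quarter}]
For $b>1$, the density $w$ lies in $H^1_-$ but not in $H^1_+$. It defines a measure in $\ACH(\Gamma_m)$ whose transform vanishes on $\Lambda_{\alpha,\beta}$ but not on all of $\mathrm Q$.

For $b\le1$, we use the splitting from \cite{H}. Let $f=f_++f_-$ with $f_\pm\in H^1_\pm$, and suppose that $f$ annihilates $e_n$ and $e_n\circ S$ for all integers $n\ge0$. These functions lie in $H^\infty_+$, so $f_+$ annihilates them, and hence so does $f_-$. For $n<0$ they lie in $H^\infty_-$, and $f_-$ annihilates them automatically. Theorem \ref{thm-cross} gives $f_-=0$, that is, $f\in H^1_+$.
\end{proof}

\section{The proof for a single branch}
\label{sec-branch}

\noindent{\bf Periodization on the half-line.}
Here the densities vanish on the negative half-line. We replace $f(t)$ by $2f(2t)$, and put $\gamma:=b/4=\alpha\beta m^2/(16\pi^2)$ and
\[
\Kop f(t):=\frac\gamma{t^2}f\Big(\frac\gamma t\Big),\qquad
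\Pi f(t):=\sum_{j\in\Z}f(t+j).
\]
The operator $\Kop$ is an isometric involution of $L^1(\R_+)$. As in Section \ref{sec-proofs}, $\widehat\mu$ vanishes on $\Lambda_{\alpha,\beta}$ exactly when
\begin{equation}
\Pi f=\Pi\Kop f=0 .
\label{eq-half}
\end{equation}
We must show that the space of solutions $f\in L^1(\R_+)$ is trivial for $\gamma<1$, one-dimensional for $\gamma=1$, and nontrivial for $\gamma>1$.

\begin{proof}[Proof of Theorem \ref{thm-branch}]
\emph{The case $\gamma\le1$.}
Let $E:=\,]0,1[$ and $\varphi_j(t):=\gamma/(t+j)$, and define $\Top g:=\sum_{j\ge1}|\varphi_j'|\,g\circ\varphi_j$ for $g\in L^1(E)$. Let $f\ne0$ solve \eqref{eq-half}. On $E$, the equations say that $\Kop f=-\Top f$ and $f=-\Top\Kop f$. If $f$ vanished on $E$, so would $\Kop f$, and then $f$ would vanish on $]\gamma,+\infty[$ too. Hence $f|_E\ne0$. Moreover, for even $n\ge2$,
\begin{equation}
f=\Top^nf=\sum_{\varphi\in\Phi_n}|\varphi'|\,f\circ\varphi\qquad\text{on }E,
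\label{eq-iter}
\end{equation}
where $\Phi_n$ is the set of $n$-fold compositions of the maps $\varphi_j$.

The intervals $\varphi(E)$, $\varphi\in\Phi_n$, are disjoint and lie in $]0,\gamma[$. Their lengths $|\varphi(E)|$ are at most $2^{-n}$, since $|(\varphi_j\circ\varphi_k)'|\le\gamma^2/(1+\gamma)^2\le\frac14$ on $E$. Each $\varphi$ is a M\"obius map which is finite on $]-1,+\infty]$. So $|\varphi'(t)|$ is a constant multiple of $(t+d)^{-2}$ with $d\ge1$, and consequently
\begin{equation}
|\varphi'|\ge\tfrac14|\varphi(E)|\qquad\text{on }E.
\label{eq-dist}
\end{equation}
By \eqref{eq-iter},
\[
\int_E|f|\le\sum_{\varphi\in\Phi_n}\int_{\varphi(E)}|f|\le\int_E|f|,
\]
so both inequalities are equalities. Let $\sigma:=f/|f|$, with $\sigma:=0$ where $f=0$. The first equality shows that $\sigma(\varphi(t))$ equals $0$ or $\sigma(t)$, for a.e.\ $t\in E$ and all $\varphi\in\Phi_n$. The second shows that $f=0$ a.e.\ on the part of $E$ outside the intervals $\varphi(E)$, and in particular on $]\gamma,1[$.

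We may therefore pick a Lebesgue point $x$ of $\sigma$, with $|\sigma(x)|=1$, which for every even $n$ lies in $\varphi(E)$ for some $\varphi\in\Phi_n$. For these maps $\varphi$, the first equality and \eqref{eq-dist} give
\[
\int_E|\sigma-\sigma(x)|\le2\int_E|\sigma\circ\varphi-\sigma(x)|
\le\frac8{|\varphi(E)|}\int_{\varphi(E)}|\sigma-\sigma(x)|,
\]
and the right-hand side tends to $0$ as $n\to+\infty$. So $\sigma$ is a unimodular constant a.e.\ on $E$.

For $\gamma<1$, this contradicts the vanishing of $f$ on $]\gamma,1[$. For $\gamma=1$, it shows that $\int_Ef\ne0$ for every nonzero solution, so the dimension is at most $1$. It equals $1$ because of the solution found in \cite{H},
\[
f_0(t):=\frac1{1+t}\quad(0<t<1),\qquad f_0(t):=\frac1{1+t}-\frac1t\quad(t>1).
\]
Indeed, $\Kop f_0=-f_0$, and the series $\Pi f_0$ telescopes to $0$.

\smallskip
\emph{The case $\gamma>1$.}
Fix $c$ with $1<c<\sqrt\gamma$. Choose a smooth $\rho\ge0$ with compact support in $]0,c[$ and $\Pi\rho=1$; to get one, divide a bump function which is positive on a closed interval of length $1$ by its periodization. Put
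\[
\Pop g:=\rho\,\Pi\Kop g .
\]
Unfolding the periodization, we see that $\int\rho\,\Pi u=\int u$ for $u\in L^1(\R)$. So $\Pop$ is a positive contraction of $L^1(\R_+)$ which preserves integrals.

Let $g$ be smooth with compact support in $]0,c[$. Then so is $\Pop g$, while $\Kop g$ is supported where $t>\gamma/c>c$. From $(\Kop g)'=-\gamma t^{-2}\Kop[g']-2t^{-1}\Kop g$ and the product rule, we obtain
\[
\|(\Pop g)'\|_1\le\frac{c^2}\gamma\,\|g'\|_1+C\|g\|_1,
\qquad C:=2+\big\|\Pi|\rho'|\big\|_\infty .
\]
As $c^2<\gamma$, the norms $\|(\Pop^n\rho)'\|_1$ are bounded. By Helly's theorem, a subsequence of the averages $N^{-1}\sum_{n<N}\Pop^n\rho$ converges in $L^1$. Its limit $g$ vanishes off $]0,c[$, has integral $1$, and satisfies $g=\Pop g$. Periodizing the last relation gives $\Pi g=\Pi\Kop g$. Hence $f:=g-\Kop g$ solves \eqref{eq-half}, and $f\ne0$ because $g$ and $\Kop g$ have disjoint supports.
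\end{proof}

\section{Quarter-planes and absolutely continuous measures}
\label{sec-AC}

\noindent{\bf Reformulation.}
The necessity in Theorem \ref{thm-AC} follows from Theorem \ref{thm-quarter}. So let $b\le1$, and return to the notation of Section \ref{sec-proofs}. In view of \eqref{eq-values}, we must show that $f\in H^1_+$ whenever $f\in L^1(\R)$ satisfies
\begin{equation}
\langle f,e_n\rangle=\langle\Jop f,e_n\rangle=0,\qquad n=0,1,2,\ldots.
\label{eq-onesided}
\end{equation}
The proof in \cite{HM2} and \cite{HM3} controls the iterates of a transfer operator on the Hilbert kernel. We estimate only Abel means, and for these a single identity suffices.

\head{An operator on test functions.}
Let $X$ consist of the functions $\psi\in H^\infty_+$ which are locally absolutely continuous on $I^*$, tend to $0$ at $\pm\infty$, and have
\[
V(\psi):=\|\psi'\|_{L^1(I^*)}<+\infty,\qquad
W(\psi):=\|\psi'/w\|_{L^\infty(I^*)}<+\infty .
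\]
It is a Banach space with the norm $\|\psi\|_\infty+V(\psi)+W(\psi)$. For $\psi\in X$, put
\[
\Sigma\psi(t):=\sum_{j\ne0}\big(\psi(t+2j)-\psi(2j)\big)
=\int_0^t\sum_{j\ne0}\psi'(\tau+2j)\,\diff\tau,\qquad t\in I .
\]
The first series converges uniformly, and
\begin{equation}
|\psi|\le V(\psi)\ \text{ on }I^*,\qquad|\Sigma\psi|\le V(\psi)\ \text{ on }I.
\label{eq-V}
\end{equation}
Let $\widetilde\psi$ be the $2$-periodic function which equals $\psi+\Sigma\psi$ on $I$, and define
\[
\Lop\psi:=(\widetilde\psi-\psi)\circ S .
\]

\begin{lem}
For $\psi\in X$, the function $\widetilde\psi$ is a weak-star limit of linear combinations of $e_0,e_1,e_2,\ldots$. Moreover, $\Lop\psi\in X$, and
\[
V(\Lop\psi)\le V(\psi),\qquad W(\Lop\psi)\le W(\psi),\qquad
\|\Lop\psi\|_\infty\le\|\psi\|_\infty+2V(\psi).
\]
\label{lem-L}
\end{lem}

\begin{proof}
The holomorphic extension of $\psi$ is its Poisson integral, so it tends to $0$ at infinity. For integers $n\ge1$, Cauchy's theorem and Jordan's lemma give
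\[
\int_I\widetilde\psi\,e_n=\lim_{N\to+\infty}\int_{p-2N}^{q+2N}\psi\,e_n=0 .
\]
So the Fej\'er means of $\widetilde\psi$ involve only $e_0,e_1,e_2,\ldots$, which proves the first claim. In particular $\widetilde\psi\in H^\infty_+$, and hence $\Lop\psi\in H^\infty_+$.

The bound for $\|\Lop\psi\|_\infty$ follows from \eqref{eq-V}, since $\|\widetilde\psi\|_\infty\le\|\psi\|_\infty+V(\psi)$. On $I^*$ we have $\Lop\psi=(\Sigma\psi)\circ S$. This function tends to $\Sigma\psi(0)=0$ at $\pm\infty$, and its derivative is $\Jop[(\Sigma\psi)']$. The bound for $V$ follows, and so does the bound for $W$, by \eqref{eq-w} and $\Jop w=-w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-AC}]
The functions $f\pm\Jop f$ also satisfy \eqref{eq-onesided}, so we may assume that $\Jop f=-\epsilon f$, where $\epsilon=\pm1$. By Lemma \ref{lem-L}, $\Jop f$ annihilates $\widetilde\psi$, and so
\[
\langle f,\Lop\psi\rangle=\langle\Jop f,\widetilde\psi-\psi\rangle
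=\epsilon\langle f,\psi\rangle,\qquad\psi\in X .
\]
Let $\phi(t):=1/(t-z)$ with $\im z<0$; then $\phi\in X$. By (H1), it is enough to prove that $\langle f,\phi\rangle=0$. For $\frac12\le r<1$, put $s:=\epsilon r$ and
\[
\psi_r:=(1-r)\sum_{k\ge0}s^k\Lop^k\phi .
\]
By Lemma \ref{lem-L}, the norms of $\Lop^k\phi$ grow at most linearly, so the series converges in $X$. We have $V(\psi_r)\le V(\phi)$, $W(\psi_r)\le W(\phi)$, $\langle f,\psi_r\rangle=\langle f,\phi\rangle$, and
\begin{equation}
\psi_r=(1-r)\phi+s\,(\widetilde\psi_r-\psi_r)\circ S .
\label{eq-res}
\end{equation}

\smallskip
\emph{Step 1: the functions $\psi_r$ are uniformly bounded.}
Compose \eqref{eq-res} with $S$, and subtract $s$ times \eqref{eq-res}. The result is
\[
s\,\widetilde\psi_r=r^2\,\widetilde\psi_r\circ S+(1-r^2)\,\psi_r\circ S
+(1-r)(s\phi-\phi\circ S).
\]
Take the essential supremum of the modulus over $I$. There $|\psi_r\circ S|\le V(\phi)$ by \eqref{eq-V}, while $I$ is a full period of $\widetilde\psi_r$. Hence
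\[
r\|\widetilde\psi_r\|_\infty\le r^2\|\widetilde\psi_r\|_\infty
+(1-r^2)\big(V(\phi)+\|\phi\|_\infty\big).
\]
The factor $1-r$ cancels, and we get $\|\widetilde\psi_r\|_\infty\le3(V(\phi)+\|\phi\|_\infty)$. Finally, \eqref{eq-V} gives $\|\psi_r\|_\infty\le\|\widetilde\psi_r\|_\infty+V(\phi)$.

\smallskip
\emph{Step 2: passage to the limit.}
Along a suitable sequence $r\to1$, we have weak-star convergence $\psi_r\to\psi_*$ in $L^\infty(\R)$, with $\psi_*\in H^\infty_+$, and $\psi_r'/w\to g/w$ in $L^\infty(I^*)$, for some function $g$. Thus
\begin{equation}
\int_{I^*}\psi_r'\,\eta\to\int_{I^*}g\,\eta
\quad\text{for all bounded $\eta$ that vanish near $p$ and $q$.}
\label{eq-weak}
\end{equation}
In particular, $\int_{I^*}|g|\le V(\phi)$. Composing \eqref{eq-res} with $S$ and differentiating on $I$, we find that
\[
\Jop[\psi_r'](t)=(1-r)\Jop[\phi'](t)+s\sum_{j\ne0}\psi_r'(t+2j)
\qquad\text{for a.e. }t\in I.
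\]
We test this against a bounded function with compact support in $I$. Its composition with $S$ and its $2$-periodic extension are both admissible in \eqref{eq-weak}. In the limit, therefore,
\[
\Jop g(t)=\epsilon\sum_{j\ne0}g(t+2j)\qquad\text{for a.e. }t\in I.
\]
Extend $g$ to $I$ by $g:=-\epsilon\Jop g$. Then $g\in L^1(\R)$, the relation $\Jop g=-\epsilon g$ holds on the whole line, and $g$ solves \eqref{eq-per}. By Theorem \ref{thm-cross}, $g=0$.

It now follows from \eqref{eq-weak} that $\psi_r(t)=-\int_t^{+\infty}\psi_r'\to0$ for every $t>q$. So $\psi_*$ vanishes a.e.\ on $]q,+\infty[$, and $\psi_*=0$ by (H3). We conclude that $\langle f,\phi\rangle=\lim\langle f,\psi_r\rangle=0$.
\end{proof}

\end{document}
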